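\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Adh}{\operatorname{Adh}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\N{\mathbb{N}}
\def\B{\mathcal{B}}
\def\X{\mathsf{X}}

\title{Context-free kneading shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unimodal map, kneading sequence, sofic shift, context-free language, tree-adjoining language, multiple context-free language}

\begin{document}

\begin{abstract}
We prove Xie's conjecture that the language of a unimodal map is regular whenever it is context-free. The result holds for all piecewise monotone interval maps and for the larger class of tree-adjoining languages. We show that it fails for $2$-multiple context-free languages, by constructing a quadratic map whose language belongs to this class and is not regular.
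\end{abstract}

\maketitle

\section{Introduction}

The orbits of a piecewise monotone map of an interval are coded by recording the pieces that they visit. The finite words obtained in this way form the language of the map. By the kneading theory of Milnor and Thurston \cite{MT} and the work of Hofbauer \cite{Hofbauer}, this language is described by finitely many inequalities in a signed lexicographic order. For a unimodal map there is a single inequality, given by the kneading sequence.

The position of these languages in the Chomsky hierarchy has been used as a measure of the complexity of the dynamics (see \cite{CY}, \cite{Xie96}). The language of a unimodal map is regular if and only if its kneading sequence is ultimately periodic \cite{Xie93}, \cite{WX}. At the accumulation point of period doublings, the language is indexed and is not context-free \cite{CY}, \cite{Xie96}. Subshifts whose language is context-free and not regular do exist, the Dyck shifts of Krieger \cite{Krieger} being the standard examples. Xie conjectured that none of them comes from a unimodal map: if the language of such a map is context-free, then it is regular (see \cite{Xie96}, \cite{WYX}). Wang, Yang and Xie proved the conjecture in two special cases \cite{WYX}. The corresponding statement for $\beta$-shifts is due to Johnson \cite{Johnson}.

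In this paper, we prove the conjecture and extend it in two directions. First, we allow any subshift defined by finitely many intervals of a signed order. We call these subshifts kneading shifts. They include the codings of all piecewise monotone maps, continuous or not. Second, we allow tree-adjoining languages. This class strictly contains the context-free languages, and it is also the class defined by linear indexed grammars and by head grammars \cite{VW}. We show that a kneading shift is sofic as soon as its language, or its set of minimal forbidden words, is tree-adjoining (Theorem~\ref{theorem.main}).

The proof relies on a result about grammars: the greatest infinite word which is a limit of words of a tree-adjoining language is ultimately periodic (Theorem~\ref{theorem.extremal}). The closest earlier work is the theorem of Berstel and Boasson \cite{BB} that the lexicographically least words of each length in a context-free language form a context-free language. The context-free case of Theorem~\ref{theorem.extremal} can also be deduced from their theorem, after a recoding which removes the signs. We use the same basic observation as they do, that the parts of an extremal derivation are extremal, and we apply it to limits of derivation trees.

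We then ask how far the result extends. Head grammars are a special form of the $2$-multiple context-free grammars of Seki, Matsumura, Fujii and Kasami \cite{SMFK}. The languages of these grammars are still semilinear, and one might expect the same conclusion for them. This is not the case. In Section~\ref{section.example}, we construct a quadratic map and a $\beta$-shift whose languages are $2$-multiple context-free and not regular (Theorem~\ref{theorem.example}).

\section{Shifts and signed orders}

We refer to \cite{LM} for symbolic dynamics. Let $A=\{0,\dots,k-1\}$ with $k\geq 2$. The empty word is denoted by $\varepsilon$, and the shift map of $A^\N$ by $\sigma$. For $x\in A^\N$ we write $x[i,j)=x_i\cdots x_{j-1}$. The word $x$ is \emph{ultimately periodic} if two of the words $\sigma^n x$, $n \geq 0$, are equal. The \emph{cylinder} of a finite word $u$ is $[u]=uA^\N$.

A \emph{shift} is a closed subset $X$ of $A^\N$ such that $\sigma X\subseteq X$. Its \emph{language} $\B(X)$ is the set of finite prefixes, or equivalently of finite factors, of its elements. The shift is \emph{sofic} if $\B(X)$ is regular. A word is a \emph{minimal forbidden word} of $X$ if it is not in $\B(X)$ while all its proper factors are.

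The \emph{adherence} $\Adh(L)$ of a language $L\subseteq A^*$ is the set of infinite words all of whose finite prefixes are prefixes of words of $L$. It is a closed set, and $\Adh(\B(X))=X$ for any shift $X$.

We fix a morphism $\sgn\colon A^*\to\{1,-1\}$. For finite or infinite words $x,y$, we write $x\prec y$ if
\[
x=uax',\qquad y=uby',\qquad \sgn(u)(b-a)>0
\]
for some $u\in A^*$ and $a,b\in A$. This relation is transitive. It is a total order on $A^\N$ and on each $A^n$, called the \emph{signed order}. When all signs are positive, it is the lexicographic order and we denote it by $<$.

The following facts are immediate. The map $x\mapsto ux$ is increasing or decreasing according to the sign of $u$. Every nonempty closed subset of $A^\N$ has a least and a greatest element, which we call its \emph{extrema}. The image by $\sigma$ of an extremum of $A^\N$ is an extremum of $A^\N$. Hence every cylinder is an interval with ultimately periodic endpoints. Throughout the paper, an \emph{interval} of $A^\N$ is a set $\{x\mid \alpha\preceq x\preceq\beta\}$ with $\alpha \preceq \beta$.

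\section{Kneading shifts}

In this section we define the class of shifts that we study and recall how it arises from interval maps.

A \emph{kneading shift} is a nonempty shift of the form
\[
\X_K=\{x\in A^\N\mid \sigma^nx\in K\text{ for all }n\geq 0\},
\]
where $K$ is a finite union of intervals. When $K=\{x\mid x\preceq\kappa\}$, we write $\X_\kappa$ for $\X_K$. The word $\kappa$ is \emph{shift-maximal} if it belongs to $\X_\kappa$.

\begin{example}\label{example.unimodal}
Let $A=\{0,1\}$ with $\sgn(0)=1$ and $\sgn(1)=-1$. Let $f$ be a unimodal map with a maximum at $c$. The points to the left of $c$ are coded by $0$, and those to its right by $1$. The kneading sequence $\kappa$ of $f$ is the itinerary of $f(c)$, with the usual replacement by a periodic word over $A$ when $c$ is periodic. It is shift-maximal. The \emph{language of the unimodal map} $f$ is $\B(\X_\kappa)$ \cite{Xie96}.

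Conversely, every shift-maximal word which is not periodic is the kneading sequence of a quadratic map $x\mapsto\mu x(1-x)$ with $\mu \leq 4$ (see \cite[Section~III.1]{CE}, \cite{MT}).
\end{example}

\begin{example}\label{example.beta}
Let all signs be positive. The $\beta$-shifts are of the form $\X_\kappa$. Conversely, if $\kappa$ is shift-maximal and not ultimately periodic, then it is the expansion of $1$ in some base $\beta>1$, and $\X_\kappa$ is the $\beta$-shift \cite{Parry}.
\end{example}

More generally, let $c_0<\dots<c_k$ be real numbers and let $J_a=(c_a,c_{a+1})$ for $a\in A$. A map $f$ from $[c_0,c_k]$ to itself is \emph{piecewise monotone} if it is continuous and strictly monotone on each $J_a$. We set $\sgn(a)=1$ if $f$ increases on $J_a$, and $\sgn(a)=-1$ otherwise. For a nonempty word $w=w_0\cdots w_{n-1}$, the set
\[
J_w=\{t\mid f^i(t)\in J_{w_i}\text{ for }0\leq i<n\}
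\]
is a possibly empty open interval on which $f^n$ is injective. Hence the words $w$ with $J_w\neq\emptyset$, together with $\varepsilon$, form the language of a shift $X_f$. The next proposition is classical \cite{Hofbauer}, and we include its short proof.

\begin{proposition}\label{proposition.maps}
If $f$ is piecewise monotone, then $X_f$ is a kneading shift.
\end{proposition}
\begin{proof}
Let $\alpha_a\preceq\beta_a$ be the extrema of $X_f\cap[a]$, and let $K$ be the union of the intervals with endpoints $\alpha_a,\beta_a$ for $a \in A$. Then $X_f\subseteq\X_K$.

We show by induction on the length that the words of $\B(\X_K)$ are in $\B(X_f)$. This is clear for letters. Let $aw\in\B(\X_K)$ with $w\neq\varepsilon$, and let $au$, $av$ be the prefixes of $\alpha_a$, $\beta_a$ of length $|aw|$. We may assume that $w\neq u,v$. Then $w$ is strictly between $u$ and $v$, and $J_w\neq\emptyset$ by induction. For words of the same length, the nonempty sets $J_u$, $J_w$, $J_v$ are ordered on the real line as their indices are for $\prec$. The real interval $f(J_a)$ meets $J_u$ and $J_v$, so it contains $J_w$. Thus $J_{aw}\neq\emptyset$.
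\end{proof}

We say that $K$ is \emph{reduced} if it is a finite union of pairwise disjoint intervals whose endpoints belong to $\X_K$.

\begin{lemma}\label{lemma.reduced}
Every kneading shift is equal to $\X_K$ for some reduced $K$.
\end{lemma}
\begin{proof}
Let $X=\X_K$. After merging the intervals which meet, we may assume that the intervals of $K$ are disjoint. We discard those which do not meet $X$, and we replace each other interval $I$ by the interval bounded by the extrema of $I\cap X$. The new set $K'$ satisfies $X\subseteq K'\subseteq K$. Hence $\X_{K'}=X$.
\end{proof}

The following sufficient condition is also well known in the case of interval maps.

\begin{proposition}\label{proposition.sofic}
If $K$ is a finite union of intervals with ultimately periodic endpoints, then $\X_K$ is sofic.
\end{proposition}
\begin{proof}
Let $X=\X_K$. Let $E$ be a finite set with $\sigma E\subseteq E$ which contains the endpoints of these intervals and the extrema of $A^\N$. Let $\mathcal U$ be the finite family of all unions of intervals with endpoints in $E$. It is closed under intersection, and under the operation $U\mapsto\{x\mid ax\in U\}$ for each letter $a$.

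Set $F(w)=\{x\mid wx\in X\}$. We claim that $F(w)=X\cap U$ for some $U\in\mathcal U$. This holds for $w=\varepsilon$. If it holds for $w$, then
\[
F(wa)=X\cap\{x\mid ax\in K\cap U\},
\]
which proves the claim. There are thus finitely many sets $F(w)$. Hence $\B(X)$ has finitely many left quotients and is regular.
\end{proof}

\section{Extremal words of tree-adjoining languages}

An infinite word $\omega$ is \emph{locally extremal} for a language $L$ if it is an extremum of $\Adh(L)\cap[u]$ for some finite word $u$. In this section we show that the locally extremal words of a tree-adjoining language are ultimately periodic.

\subsection{Grammars}

In a \emph{$2$-multiple context-free grammar} \cite{SMFK}, each variable generates either words or pairs of words, and the start variable generates words. A rule builds a value of its left-hand variable by concatenating letters and components of values of its right-hand variables. Each of these components is used at most once.

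In a \emph{head grammar}, all variables generate pairs. A rule either produces a constant pair, or copies a pair, or combines two pairs $(x_1,x_2)$ and $(y_1,y_2)$ into one of
\[
(x_1,\;x_2y_1y_2),\qquad (x_1x_2y_1,\;y_2),\qquad (x_1y_1,\;y_2x_2).
\]
The language of the grammar is the set of words $x_1x_2$ such that the start variable generates $(x_1,x_2)$. By a theorem of Vijay-Shanker and Weir \cite{VW}, these languages are exactly the \emph{tree-adjoining languages}. Every context-free language is one of them.

It is convenient to remove the empty components. We say that a $2$-multiple context-free grammar is \emph{normal} if each rule builds one of the words
\[
a,\qquad y,\qquad yz,\qquad x_1x_2,
\]
or one of the pairs
\begin{gather*}
(y,z),\qquad (x_1,x_2),\qquad (x_1y_1,y_2x_2),\\
(yx_1,x_2),\qquad (x_1y,x_2),\qquad (x_1,yx_2),\qquad (x_1,x_2y).
\end{gather*}
Here $a$ is a letter, and the arguments of the rule are those of the words $y$, $z$ and of the pairs $(x_1,x_2)$, $(y_1,y_2)$ which appear in the expression.

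\begin{lemma}\label{lemma.normal}
If $L$ is tree-adjoining, then $L\setminus\{\varepsilon\}$ is generated by a normal grammar.
\end{lemma}
\begin{proof}
We replace each variable $V$ of a head grammar by four variables. The first one generates the pairs of $V$ with two nonempty components. The second and third ones generate the nonempty words $x$ such that $V$ generates $(x,\varepsilon)$ and $(\varepsilon,x)$ respectively. The fourth one generates the nonempty words $x_1x_2$ such that $V$ generates $(x_1,x_2)$. It is obtained from the first three by rules of the forms $x_1x_2$ and $y$.

We then split each rule according to which components of its arguments are empty. We use the fourth variable for an argument whose two components are concatenated, and we drop an argument equal to $(\varepsilon,\varepsilon)$, provided that its variable generates this pair. Each resulting rule is in the list above. The constants are built from letters with additional variables.
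\end{proof}

Consider a derivation tree of a word $w$ in a normal grammar. A node is a \emph{word node} or a \emph{pair node} according to its variable. The value of a word node occupies a set of positions $[e_1,e_2)$ of $w$. The two components of a pair node occupy sets $[e_1,e_2)$ and $[e_3,e_4)$ with $e_1<e_2\leq e_3<e_4$. We identify the components with these sets. The integers $e_s$ are the \emph{endpoints} of the node, and $e_1$ is its \emph{start}. An inspection of the rules gives the following properties.
\begin{itemize}
\item[(N1)] Each component of a child is contained in a component of its parent, and the positions of the children partition those of the parent. In particular, if two nodes share a position, one is an ancestor of the other.
\item[(N2)] If a pair node is a child of a pair node, then its first and second components are contained in the first and second components of its parent respectively.
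\item[(N3)] If a node has two children, then each endpoint of one child is an endpoint of the other child or of the parent.
\end{itemize}

\subsection{Limits of derivation trees}

Let $L$ be generated by a normal grammar, and let $\omega$ be an extremum of $\Adh(L)\cap[u]$. In this subsection we assume that $\omega$ is \emph{not} ultimately periodic, and we derive a contradiction.

For each $n\geq 1$, we choose a derivation tree $t_n$ of a word of $L$ beginning with $\omega[0,n)$. Let $\nu$ be a node with variable $V$ and endpoints $e_1,\dots,e_{2d}$, where $d$ is $1$ or $2$. Its \emph{truncation at $N$} is the tuple
\[
(V;\min(e_1,N),\dots,\min(e_{2d},N)).
\]
For each $N$ there are finitely many possible truncations. After a diagonal extraction, we may thus assume that the set of truncations at $N$ of the nodes of $t_n$ is the same set $S_N$ for all $n\geq N$.

A \emph{limit node} is a tuple $(V;e_1,\dots,e_{2d})$, with $e_s\in\N\cup\{\infty\}$, whose truncation at $N$ is in $S_N$ for all $N$. Every element of $S_N$ is the truncation of an element of $S_{N+1}$. Hence it is the truncation of a limit node. The \emph{rank} of a limit node is the number of its finite endpoints.

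\begin{lemma}\label{lemma.exchange}
Let $r\geq 1$. There are finitely many limit nodes of rank $r$ with given $e_1,\dots,e_{r-1}$. In particular, there are finitely many limit nodes of rank~$1$.
\end{lemma}
\begin{proof}
We may fix the variable $V$. The endpoints of a node with variable $V$, in any derivation tree, cut the derived word into factors $z_0z_1\cdots z_{2d}$. The factors of odd index come from the subtree at this node, and those of even index from the rest of the tree. Given two such factorizations, we may take the odd factors from one and the even factors from the other, and we get a word of $L$.

Set $e_0=0$. Let $H$ be the set of the factors $z_r$ in all such factorizations which satisfy
\[
z_s=\omega[e_s,e_{s+1})\qquad\text{for all } s<r \text{ with } s\equiv r \pmod 2.
\]
The language $H$ depends only on $V$, $r$ and $e_1,\dots,e_{r-1}$.

Consider a limit node of rank $r$ with these data, and let $p=e_r$. For each $N>p$, the tree $t_N$ has a node with the same truncation at $N$. In the factorization given by this node, we have $z_s=\omega[e_s,e_{s+1})$ for all $s<r$, and $z_r$ begins with $\omega[p,N)$. It follows that $\sigma^p\omega\in\Adh(H)$. Moreover, by exchanging the factors whose index has the parity of $r$, we see that $\omega[0,p)z$ is a prefix of a word of $L$ for every $z\in H$. Hence
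\[
\omega\in\omega[0,p)\Adh(H)\subseteq\Adh(L).
\]
If $p\geq|u|$, the middle set is contained in $[u]$, and therefore $\sigma^p\omega$ is an extremum of $\Adh(H)$. Since the words $\sigma^p\omega$ are pairwise distinct, there are at most $|u|+2$ possible values of $p$.
\end{proof}

\begin{lemma}\label{lemma.start}
For each $i\in\N$, there are finitely many limit nodes with start $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma.exchange}, finitely many of them have rank at most $2$. Let $J$ be a bound on the finite endpoints of these. The other ones are pair nodes with $e_3<\infty$. We say that two of the latter are \emph{linked} if, in one order or the other, their endpoints satisfy
\begin{equation}\label{equation.linked}
e_2\leq e'_2\leq e'_3\leq e_3\leq e_4\leq e'_4.
\end{equation}

We claim that they are linked if $e_2=e_2'$, and also if $e_2,e'_2>J$. Let $N$ be greater than all their finite endpoints, and let $\nu,\nu'$ be nodes of $t_N$ with the same truncations at $N$ as the two limit nodes. Both contain the position $i$, so we may assume that $\nu'$ is an ancestor of $\nu$. If all nodes between them are pair nodes, then (N2) gives \eqref{equation.linked}. Otherwise, some word node lies between them. It contains both components of $\nu$, and it is contained in the first component of $\nu'$. Its endpoints are thus $i$ and some $j$ with $e_2<j\leq e'_2<N$. It is therefore a limit node of rank $2$, so that $j\leq J$. We get $e_2<e_2'$ and $e_2<J$, which proves the claim.

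The limit nodes with start $i$ and rank at least $3$ thus fall into finitely many classes of pairwise linked nodes. In such a class, \eqref{equation.linked} shows that $e_2$ is bounded by the third endpoint of any fixed member. If no member has rank $4$, the class is finite by Lemma~\ref{lemma.exchange} with $r=3$. If some member has rank $4$, then $e_3$ is bounded in the class by the fourth endpoint of this member. The class is then finite by Lemma~\ref{lemma.exchange} with $r=4$.
\end{proof}

\begin{lemma}\label{lemma.rankone}
For each $N\geq 1$, there is a limit node of rank $1$ with start at least~$N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma.start}, there is an integer $M>N$ greater than all finite endpoints of the limit nodes with start less than $N$. In the same way, there is an integer $P>M$ greater than all finite endpoints of the limit nodes with start less than $M$. Let $n>P$. The truncation at $n$ of a node of $t_n$ is that of a limit node. Hence, in $t_n$,
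\begin{itemize}
\item a node with start less than $N$ has no endpoint in $[M,n)$;
\item a node with start less than $M$ has no endpoint in $[P,n)$.
\end{itemize}

We follow the path from the root of $t_n$ to the leaf at position $P$. Let $\nu$ be the first node on this path with start at least $N$. Its parent has start less than $N$, and so the parent has a second child, with start less than $N$. By (N3), the node $\nu$ has no endpoint in $[M,n)$. Thus the component $I$ of $\nu$ containing $P$ begins before $M$ and ends at $n$ or later.

Let $\nu'$ be the first node on the path with start at least $M$. It is a proper descendant of $\nu$. By the same argument, its component containing $P$ ends at $n$ or later.

We claim that some node of $t_n$ satisfies $N\leq e_1\leq P$ and $e_2\geq n$. If $I$ is the first or the only component of $\nu$, we take $\nu$. Otherwise the first component of $\nu$ ends before $M$, and so it contains no position of $\nu'$. By (N2), the path from $\nu$ to $\nu'$ then contains a word node, possibly $\nu'$ itself. This word node has the required property.

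The same variable $V$ and the same start $e_1\in[N,P]$ are obtained for infinitely many $n$. Hence $(V;e_1,\infty,\dots,\infty)$ is a limit node.
\end{proof}

\begin{theorem}\label{theorem.extremal}
For any signed order, the locally extremal words of a tree-adjoining language are ultimately periodic.
\end{theorem}
\begin{proof}
Removing the empty word does not change the adherence. By Lemma~\ref{lemma.normal}, we may thus assume that the language has a normal grammar. If some locally extremal word were not ultimately periodic, there would be finitely many limit nodes of rank $1$ by Lemma~\ref{lemma.exchange}, and infinitely many by Lemma~\ref{lemma.rankone}.
\end{proof}

\section{Tree-adjoining kneading shifts}

We now apply Theorem~\ref{theorem.extremal} to the endpoints of the intervals defining a kneading shift.

\begin{theorem}\label{theorem.main}
Let $X$ be a kneading shift. The following conditions are equivalent.
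\begin{enumerate}
\item The shift $X$ is sofic.
\item The language $\B(X)$ is tree-adjoining.
\item The set of minimal forbidden words of $X$ is tree-adjoining.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be the set of minimal forbidden words of $X$. We have
\[
F=(A\,\B(X)\cap\B(X)A)\setminus\B(X).
\]
If $X$ is sofic, then $\B(X)$ and $F$ are regular. Hence (1) implies (2) and (3).

For the converse implications, we use Lemma~\ref{lemma.reduced} to write $X=\X_K$ with $K$ reduced. Let $E\subseteq X$ be the finite set of endpoints of the intervals of $K$.

Assume (2), and let $\gamma$ be an endpoint of an interval $I$ of $K$. The other intervals are closed and do not contain $\gamma$. Thus $\gamma$ has a prefix $u$ such that $[u]$ meets none of them. Then $\gamma\in X\cap[u]\subseteq I$, so that $\gamma$ is an extremum of $X\cap[u]$. Since $X=\Adh(\B(X))$, Theorem~\ref{theorem.extremal} shows that $\gamma$ is ultimately periodic. By Proposition~\ref{proposition.sofic}, $X$ is sofic.

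Assume (3). Let $w\in F$, and write $w=av=v'b$ with $a,b\in A$. Let $x\in X$ begin with $v$. Since $ax\notin X$, we have $ax\notin K$. Note that an interval which meets both $K$ and its complement contains an element of $E$. The cylinder $[w]$ contains $ax$ and no element of $X$. Therefore
\begin{equation}\label{equation.disjoint}
[w]\cap K=\emptyset.
\end{equation}
The cylinder $[v']$ contains $ax$ and an element of $X$. Therefore $v'$ is a prefix of an element of $E$. It follows that $\Adh(F)\subseteq E$. As this set is finite, each element of $\Adh(F)$ is locally extremal for $F$. It is thus ultimately periodic by Theorem~\ref{theorem.extremal}.

For each $\gamma\in E\setminus\Adh(F)$, choose a prefix $u_\gamma$ of $\gamma$ which is not a prefix of a word of $F$. Let $K'$ be the union of $K$ and of the cylinders $[u_\gamma]$. By merging each interval of $K$ with the cylinders added at its endpoints, we write $K'$ as a finite union of intervals with ultimately periodic endpoints. No word of $F$ is a prefix of $u_\gamma$, since $\gamma\in X$. Together with \eqref{equation.disjoint}, this shows that no element of $K'$ begins with a word of $F$. Hence the elements of $\X_{K'}$ have no factor in $F$, and $\X_{K'}=X$. By Proposition~\ref{proposition.sofic}, $X$ is sofic.
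\end{proof}

With Proposition~\ref{proposition.maps}, we get the following statement.

\begin{corollary}
Let $f$ be a piecewise monotone map. If $\B(X_f)$ is tree-adjoining, and in particular if it is context-free, then it is regular.
\end{corollary}

The next corollary, applied to the order of Example~\ref{example.unimodal}, proves Xie's conjecture.

\begin{corollary}\label{corollary.xie}
Let $\kappa$ be shift-maximal. If $\kappa$ is ultimately periodic, then $\B(\X_\kappa)$ is regular. Otherwise $\B(\X_\kappa)$ is not tree-adjoining. In particular, the language of a unimodal map is context-free if and only if it is regular.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{proposition.sofic}. The second one follows from Theorem~\ref{theorem.extremal}, since $\kappa$ is the greatest element of $\X_\kappa$.
\end{proof}

\section{Multiple context-free kneading shifts}\label{section.example}

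In this section we show that Theorems~\ref{theorem.extremal} and~\ref{theorem.main} do not extend to $2$-multiple context-free languages. We use the fact that these languages form a full abstract family of languages \cite{SMFK}: they include the regular languages and are closed under union, product, star and rational transductions.

\subsection{A grammar with an aperiodic greatest word}

We work with the lexicographic order on three letters $a<b<c$. We define words $W_n$ by
\[
W_0=\varepsilon,\qquad W_{n+1}=W_n\,a^nb\,W_n\,a^nc.
\]
Their limit is
\[
\omega=bc\,ab\,bc\,ac\;aab\;bc\,ab\,bc\,ac\;aac\cdots.
\]
It contains $a^n$ for all $n$ and infinitely many letters $b$. Hence it is not ultimately periodic.

Our grammar will neither check that the two copies of $W_n$ are equal nor that the exponents are correct. Instead, it is arranged so that the first error always makes the word smaller.

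A \emph{binary tree} is either the leaf $\bullet$ or a pair $(s,t)$ of binary trees. We attach to each binary tree two integers and a word by setting $r(\bullet)=\ell(\bullet)=0$, $W(\bullet)=\varepsilon$, and
\begin{align*}
r(s,t)&=r(t)+1,\\
\ell(s,t)&=r(s)+1,\\
W(s,t)&=W(s)\,a^{\ell(s)}b\,W(t)\,a^{r(s)}c.
\end{align*}
Let $\tau_0=\bullet$ and $\tau_{n+1}=(\tau_n,\tau_n)$. Then $r(\tau_n)=\ell(\tau_n)=n$ and $W(\tau_n)=W_n$. We denote by $L_0$ the set of all words $W(t)$.

\begin{lemma}\label{lemma.grammar}
The language $L_0$ is $2$-multiple context-free.
\end{lemma}
\begin{proof}
We take four variables $T_{pq}$, with $p,q\in\{0,1\}$, and the rules
\begin{align*}
&T_{pq}(\varepsilon,\;ca^q),\\
&T_{pq}(x_1\,b\,y_1\,x_2,\;a\,y_2\,a^q)\leftarrow T_{1p}(x_1,x_2),\ T_{0q}(y_1,y_2).
\end{align*}
The first rule produces a constant pair. The derivations from $T_{pq}$ are in bijection with the binary trees. By induction on $t$, the derivation corresponding to $t$ generates the pair
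\[
\bigl(W(t)\,a^{p\,\ell(t)},\;\;a^{r(t)}\,c\,a^{q(r(t)+1)}\bigr).
\]
We add a new letter $\#$ and the start rule $S(x_1\#x_2)\leftarrow T_{00}(x_1,x_2)$. Then $L_0$ is obtained by the rational transduction which erases $\#$ and all that follows it.
\end{proof}

Note that the components of the two arguments appear in the interleaved order $x_1,y_1,x_2,y_2$. This does not happen in a head grammar.

\begin{lemma}\label{lemma.order}
Let $t$ be a binary tree and $m\geq 0$. If $t\neq\tau_m$, then
\[
W(t)\,a^mc<W_m\,a^mc.
\]
\end{lemma}
\begin{proof}
We argue by induction on the size of $t$, for all $m$ at once. Following the leftmost branch of $t$, we write $t=s_d$, where $s_0=\bullet$ and $s_{i+1}=(s_i,t_i)$ for $0 \leq i<d$. Each $W(s_i)$ is a prefix of $W(t)$. Let $j\leq d$ be the largest integer such that $s_j=\tau_j$. Then $s_i=\tau_i$ for all $i\leq j$.

Suppose that $j\geq m$. Since $t\neq\tau_m$, we have $d>m$. Thus $W(t)$ begins with $W(s_{m+1})$, hence with $W_ma^mb$. The result follows from $b<c$.

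Suppose now that $j<m$. Then $W_m$ begins with
\[
W_{j+1}=W_j\,a^jb\,W_j\,a^jc.
\]
If $d=j$, then $W(t)a^mc$ begins with $W_ja^{j+1}$, and the result follows from $a<b$. If $d>j$, then $W(t)$ begins with
\[
W(s_{j+1})=W_j\,a^jb\,W(t_j)\,a^jc,
\]
and $t_j\neq\tau_j$ by the choice of $j$. By induction, $W(t_j)a^jc<W_ja^jc$, which concludes the proof.
\end{proof}

\begin{proposition}\label{proposition.top}
The language $L_0$ contains arbitrarily long prefixes of $\omega$, and each of its words is a prefix of $\omega$ or is less than $\omega$. In particular, $\omega$ is the greatest element of $\Adh(L_0)$.
\end{proposition}
\begin{proof}
The words $W_n$ are in $L_0$. For any binary tree $t$, we apply Lemma~\ref{lemma.order} with an integer $m$ such that $|W_m|>|W(t)|$. It shows that $W(t)$ is a prefix of $W_m$ or is less than $W_m$.
\end{proof}

\subsection{Construction of the shifts}

We return to an arbitrary signed order. For $\kappa\in A^\N$, we denote by $D_\kappa$ the set of finite words $v$ such that $v\prec\kappa$ or $v$ is a prefix of $\kappa$. A nonempty word is \emph{unbordered} if none of its nonempty proper prefixes is also a suffix of it.

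\begin{lemma}\label{lemma.shift}
Let $\pi$ be an unbordered word which is the greatest word of its length. Let $\kappa$ begin with $\pi$ and contain no other occurrence of $\pi$. Assume that some $2$-multiple context-free language $L\subseteq D_\kappa$ contains arbitrarily long prefixes of $\kappa$. Then $\kappa$ is shift-maximal and $\B(\X_\kappa)$ is $2$-multiple context-free.
\end{lemma}
\begin{proof}
A word $v$ is in $D_\kappa$ if and only if there is $z\in L$ such that $v\prec z$ or $v$ is a prefix of $z$. This relation between $z$ and $v$ is rational, since a transducer only needs to remember the sign of the common prefix. Hence $D_\kappa$ is $2$-multiple context-free.

An infinite word which does not begin with $\pi$ is less than $\kappa$. Thus $x\in\X_\kappa$ if and only if each suffix of $x$ beginning with $\pi$ is at most $\kappa$. In particular, $\kappa\in\X_\kappa$.

Let $R$ be the regular language of words without the factor $\pi$. Two occurrences of $\pi$ cannot overlap. Hence each word has a unique factorization $v_0v_1\cdots v_m$ with $v_0\in R$ and $v_1,\dots,v_m\in\pi R$, and its occurrences of $\pi$ are exactly those beginning $v_1,\dots,v_m$. We set
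\[
Y=\{v\in\pi R\mid v\pi\in D_\kappa\},\qquad Z=\pi R\cap D_\kappa.
\]
By the closure properties, it is enough to prove that
\[
\B(\X_\kappa)=R\cup RY^*Z.
\]

The left side is contained in the right side because all factors of an element of $\X_\kappa$ are in $D_\kappa$. Conversely, let $w=v_0\cdots v_m$ belong to the right side. For $1\leq i<m$, the word $v_i\pi$ has two occurrences of $\pi$. It is therefore not a prefix of $\kappa$, and so $v_i\pi\prec\kappa$. If $m\geq1$ and $v_m$ is a prefix of $\kappa$, then $v_0\cdots v_{m-1}\kappa$ is in $\X_\kappa$ and begins with $w$. Otherwise $m=0$ or $v_m\prec\kappa$. Let $e$ be a letter distinct from the last letter of $\pi$. The word $weee\cdots$ has no new occurrence of $\pi$, so it is in $\X_\kappa$.
\end{proof}

\begin{theorem}\label{theorem.example}
There is a quadratic map $x\mapsto\mu x(1-x)$ whose language is $2$-multiple context-free and not regular. There is also a $\beta$-shift with this property.
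\end{theorem}
\begin{proof}
We first use the signed order of Example~\ref{example.unimodal}. The word $\pi=100$ is unbordered and is the greatest word of length $3$. Let $h$ be the morphism defined by
\[
h(a)=101,\qquad h(b)=1111,\qquad h(c)=110.
\]
These three words have positive sign and satisfy $h(a)\succ h(b)\succ h(c)$. Since $\pi$ has negative sign, $x<y$ implies $\pi h(x)\prec\pi h(y)$.

Let $\kappa=\pi h(\omega)$. The word $h(\omega)$ begins with $1$ and has no factor $00$, so $\pi$ occurs only once in $\kappa$. By Lemma~\ref{lemma.grammar} and Proposition~\ref{proposition.top}, the language $\pi h(L_0)$ satisfies the hypotheses of Lemma~\ref{lemma.shift}. Thus $\kappa$ is shift-maximal and $\B(\X_\kappa)$ is $2$-multiple context-free.

The word $\kappa$ contains $111$ infinitely often. It also has the factors $(101)^n$, which are arbitrarily long and do not contain $111$. Hence it is not ultimately periodic, and $\B(\X_\kappa)$ is not regular by Corollary~\ref{corollary.xie}. By Example~\ref{example.unimodal}, $\kappa$ is the kneading sequence of a quadratic map.

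For the second statement, we use the lexicographic order on $\{0,1,2,3\}$ and identify $a,b,c$ with $0,1,2$. We apply Lemma~\ref{lemma.shift} to $\pi=3$, $\kappa=3\omega$ and $L=3L_0$. The shift $\X_\kappa$ is a $\beta$-shift by Example~\ref{example.beta}, and it is not sofic by Corollary~\ref{corollary.xie}.
\end{proof}

Tree-adjoining languages are the case of two components in the hierarchy of well-nested multiple context-free languages, whose rules never interleave the components of two arguments \cite{Kanazawa}. Our proof of Theorem~\ref{theorem.extremal} uses the fact that a node has at most one gap. We do not know whether the theorem holds for well-nested grammars with three or more components.

\end{document}
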